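# Hidden chaotic attractors at every fractional order in a system with everywhere stable Jacobian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one smooth vector field on $\mathbb R^3$ whose Caputo system has infinitely many hidden chaotic attractors for every choice of orders $q_1,q_2,q_3\in(0,1)$, commensurate or not. The attractors are suspended solenoids of arbitrarily large entropy, and each attracts an open set of ordinary initial values. At every point all eigenvalues of the Jacobian equal $-1$, and the integer-order system is globally asymptotically stable. For commensurate systems with this spectrum, three is the least possible dimension. The proofs are analytic.

**Keywords** Hidden attractor; Fractional-order system; Incommensurate order; Solenoid; Markus–Yamabe problem

## 1 Introduction

In the terminology of Leonov and Kuznetsov [1], an attractor is *hidden* if it cannot be reached from small neighborhoods of the equilibria. Danca [2] reported hidden chaotic attractors in fractional versions of a generalized Lorenz system, the Rabinovich–Fabrikant system and a Chua system, at the orders $0.995$, $0.998$ and $0.9998$. He also suggested looking at incommensurate orders. Other studies report fractional systems without equilibria [3] and with infinitely many hidden attractors [4]. These findings rest on numerical integration. The rigorous results of [5] concern a different matter, the linear dynamics of the Caputo operator itself.

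Fractional examples are usually obtained by lowering the order of a chaotic differential equation, and chaos is observed to vanish at small orders [6]. For scrolls around equilibria, an eigenvalue condition gives a lower bound for the order [7].

What the eigenvalues say about global behavior is the subject of the Markus–Yamabe problem. At integer order, fields on $\mathbb R^3$ with everywhere stable Jacobian can have unbounded orbits [8] and periodic orbits [9]. Chaos by non-normal amplification in maps is studied in [10]. In these examples the system without memory already fails to be globally stable.

Here we prove that a single three-dimensional field has hidden chaotic attractors at all fractional orders, although its Jacobian is stable everywhere and its integer-order flow is globally stable. The chaos is therefore due to memory.

Several ideas are borrowed. Lemma 1 is a weighted variant of the density theorems of Dipierro, Savin and Valdinoci [11] and Bucur [12]. Shears in disjoint tubes are modeled on Mikado flows [13]. Realizing prescribed dynamics by sums of functions of linear forms is familiar from neural networks [14]. Producing a solenoid by passing a multiplied phase between components goes back to S. P. Kuznetsov [15].

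Section 2 gives two lemmas on the memory kernel. Section 3 states and proves the theorem, and Section 4 concludes.

## 2 Stability and memory of fractional-order systems

Consider the initial value problem with Caputo derivatives

$$D^{q_i}x_i=f_i(x),\quad i=1,2,3,\qquad x(0)=x_0,\qquad q=(q_1,q_2,q_3)\in(0,1)^3. \tag{1}$$

Write $f(x)=-x+g(x)$. Let $E_i(t)=E_{q_i}(-t^{q_i})$, where $E_{q_i}$ is the Mittag-Leffler function, and let $k_i=-E_i'$. Then (1) is equivalent to the Volterra equation [16]

$$x_i(t)=E_i(t)x_{0,i}+\int_0^t k_i(t-s)g_i(x(s))\,ds. \tag{2}$$

Each $E_i$ decreases from $1$ to $0$. Hence the origin is asymptotically stable if $g$ vanishes near it. We write $k*u(t)=\int_{-\infty}^t k(t-s)u(s)\,ds$.

For the rest of this section we drop the index $i$. The kernel has the classical representations [17]

$$k(z)=\sum_{l\ge1}\frac{(-1)^{l-1}z^{lq-1}}{\Gamma(lq)}=\int_0^\infty e^{-\lambda z}m(\lambda)\,d\lambda,\qquad m(\lambda)=\frac{\pi^{-1}\lambda^q\sin\pi q}{\lambda^{2q}+2\lambda^q\cos\pi q+1}. \tag{3}$$

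The series holds off $(-\infty,0]$ and the integral for $\operatorname{Re}z>0$. Thus $k$ is positive and decreasing on $(0,\infty)$, with integral $1$. Since $0<m(\lambda)\le C\lambda^q$,

$$|k^{(l)}(z)|\le C_l(\operatorname{Re}z)^{-1-q-l}. \tag{4}$$

For $a>0$, let $\mathcal Y_\beta(a)$ be the Banach space of $y\in C^3[a,\infty)$ with $t^{\beta+l}y^{(l)}(t)\to0$ for $l\le3$, normed by $\max_l\sup_t t^{\beta+l}|y^{(l)}(t)|$. By (3) and dominated convergence, $k$ depends continuously on $q$ in $L^1(0,\infty)$ and in $\mathcal Y_\beta(a)$ for $\beta<1+q$. So does $E$ in $\mathcal Y_0(a)$.

The first lemma says that a short pulse can leave almost any signal behind it.

**Lemma 1.** *Let $J$ be a bounded open interval with $\sup J<a$, and let $0\le\beta<1+q$. The functions $k*v$ with $v\in C_c^\infty(J)$ are dense in $\mathcal Y_\beta(a)$.*

*Proof.* Let a continuous functional $u$ annihilate them. The norm of $e^{-\lambda\,\cdot}$ is at most $C\lambda^{-\beta}$ for $\lambda\le1$ and at most $C\lambda^3e^{-a\lambda}$ for $\lambda\ge1$. Hence

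$$u\big(k(\cdot-\tau)\big)=\int_0^\infty e^{\lambda\tau}m(\lambda)\,u(e^{-\lambda\,\cdot})\,d\lambda$$

converges absolutely and is analytic for $\tau<a$. It vanishes on $J$, so uniqueness of the Laplace transform gives $u(e^{-\lambda\,\cdot})=0$ for all $\lambda>0$.

Functions vanishing for large $t$ are dense in $\mathcal Y_\beta(a)$. Each has the form $e^{-t}h(e^{-t})$ with $h\in C^3[0,e^{-a}]$. Approximating $h$ by polynomials in $C^3$ shows that $u=0$. ∎

The second lemma says that one multiplier can separate finitely many recent impulses while ignoring all older ones. Let $\Omega$ be the complex disc with diameter $(-1,5)$, and let $\|\cdot\|_\Omega$ be the supremum norm on it.

**Lemma 2.** *Let $0\le s_1<\dots<s_N\le1$, $\alpha_0=1$ and $\alpha_j(\tau)=k(\tau-s_j)$. Given $v_0,\dots,v_N\in C_c^\infty(3,4)$ and $\varepsilon>0$, there is $Q\in C_c^\infty(3,4)$ such that*

$$\Big|\int(Q\alpha_j-v_j)\,h\,d\tau\Big|\le\varepsilon\|h\|_\Omega,\qquad j=0,\dots,N,$$

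*for all bounded holomorphic $h$ on $\Omega$.*

*Proof.* Let $\mathcal H$ be the real Hilbert space of square-integrable holomorphic functions on $\Omega$ that are real on the real axis. Every bounded holomorphic $h$ equals $h'+\mathrm i h''$ for two elements $h',h''$ of $\mathcal H$ of norm at most $C\|h\|_\Omega$. So it suffices to show that the tuples $(Q\alpha_j)_j$ are dense in $(\mathcal H^*)^{N+1}$.

If they are not, there are $h_0,\dots,h_N\in\mathcal H$, not all zero, with $\sum\alpha_jh_j=0$ on $(3,4)$. This identity continues to the upper half of $\Omega$. Take boundary values at $\tau=s_N-t$ with $t>0$ small. All factors except $\alpha_N$ are real there, while (3) gives

$$\operatorname{Im}k(-t+\mathrm i0)=-\frac{\sin\pi q}{\Gamma(q)}\,t^{q-1}(1+o(1))\ne0 .$$

So $h_N$ vanishes on an interval, hence identically. Repeating the argument gives $h_{N-1}=\dots=h_1=0$ and then $h_0=0$, a contradiction. ∎

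## 3 Hidden chaotic attractors

Problem (1) does not define a flow on $\mathbb R^3$ [18], so we use attractors made of trajectories, as in [19]. An *entire solution* is a bounded continuous $x:\mathbb R\to\mathbb R^3$ with $x_i=k_i*g_i(x)$. Time translation acts on entire solutions, and convergence is locally uniform. The set $\omega(x)$ consists of all limits of $x(t_n+\cdot)$ with $t_n\to\infty$. The set drawn in a phase portrait is the set of values of these limits. Put $\|r\|_*=\max_{l\le3}\sup_t(1+|t|)^l|r^{(l)}(t)|$.

**Definition 1.** A compact invariant set $\mathcal A$ of entire solutions with a dense orbit is an *attractor* if the following hold.

1. Its basin, the set of $x_0$ whose solution is bounded and satisfies $\omega(x)\subset\mathcal A$, has interior points.
2. It is stable. That is, let $x_i=r_i+k_i*g_i(x)$, where on $(-\infty,0]$ we have $r=0$ and $x$ agrees with an element of $\mathcal A$. If $\|r\|_*$ is small enough, all translates of $x$ lie in any prescribed neighborhood of $\mathcal A$. If also $r(t)\to0$, then $\omega(x)\subset\mathcal A$.

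The attractor is *hidden* if its basin misses a neighborhood of each equilibrium. It is *chaotic* if its flow has positive topological entropy.

Let $\mathbb S_d=\{(\vartheta_n)\in(\mathbb R/2\pi\mathbb Z)^{\mathbb Z}:\vartheta_{n+1}=d\vartheta_n\}$ be the solenoid of degree $d$, with its shift map.

**Theorem 1.** *There is a $C^\infty$ vector field $f$ on $\mathbb R^3$ with the following properties.*

**(a)** *$(Df+I)^2=0$ everywhere, and $f(x)=-x$ near the origin, which is the only equilibrium.*

**(b)** *The system $\dot x=f(x)$ is globally asymptotically stable.*

**(c)** *For every $q\in(0,1)^3$, all solutions of (1) are bounded. For every such $q$ and every integer $d\ge2$, system (1) has a hidden chaotic attractor $\mathcal A$. Its flow is conjugate to a suspension of the shift on $\mathbb S_d$ with return times in $[11,13]$.*

**(d)** *The basin of $\mathcal A$ contains an open box $U$, and $\omega(x)=\mathcal A$ for a dense $G_\delta$ set of $x_0\in U$. There is $c>0$ such that any two distinct solutions starting in $U$ on a line parallel to the $x_3$-axis are at some time at least $c$ apart.*

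By Abramov's formula the entropy of $\mathcal A$ lies between $(\log d)/13$ and $(\log d)/11$. So at each order infinitely many of these attractors are distinct. For a commensurate order $q$, the instability measure $\iota=q-\frac2\pi\min|\arg\lambda|$ used in [2] equals $q-2$ at every point of $\mathbb R^3$.

**Remark 1.** For commensurate orders the dimension cannot be lowered. Campbell [20, Theorem 5.1] proved that a $C^1$ map of $\mathbb R^2$ with unipotent Jacobian has the form $(x+b\phi(ax+by)+c_1,\ y-a\phi(ax+by)+c_2)$. If $-f$ has this form, then $\ell=ax+by$ satisfies $D^q\ell=-\ell+\text{const}$ and converges. By (2), every solution then converges to the equilibrium. The scalar case is linear.

The field is built from *gates*. A gate is a field $\gamma(x)e_i$, where $\gamma$ is smooth, independent of $x_i$ and compactly supported in the other two variables. In Sections 3.1–3.4 we fix $q$ and $d$ and take $g$ to be a sum of six gates, supported in the following *tubes*.

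| gate | direction | $x_1$ | $x_2$ | $x_3$ |
|---|---|---|---|---|
| $\gamma_1$ | $e_2$ | $I_1$ | any | $I_+$ |
| $\gamma_2$ | $e_3$ | $I_2$ | $[5,7]$ | any |
| $\gamma_3$ | $e_1$ | any | $[-7,-5]$ | $[-9,-6]$ |
| $\gamma_4$ | $e_2$ | $I_4$ | any | $[1,3]$ |
| $\gamma_5$ | $e_3$ | $I_5$ | $[-3,-2]$ | any |
| $\gamma_6$ | $e_1$ | any | $[1,3]$ | $[-3.5,-1.5]$ |

The $I$'s are compact intervals with $I_1>I_2>2>I_4>I_5>0$ and $I_+>0$.

Gates 4–6 sustain a cycle of length about 12. Gate 6 reads a complex number stored in $x_2$ and writes a nonlinear function of it into $x_1$. Gate 4 transfers the result to $x_2$ and filters out older memory. Gate 5 resets $x_3$, which serves as a clock. Gates 1–3 lead ordinary initial values into the cycle.

### 3.1 A periodic reference motion

**The model map.** Let $\mathbb A=\{\frac12\le|z|\le2\}\subset\mathbb C$ and $\Phi(z)=(z/|z|)^d$. Choose a polynomial $\Psi$ in $\operatorname{Re}z,\operatorname{Im}z$ such that $\Psi-\Phi$ has supremum and Lipschitz constant at most $\eta_0$ on $\mathbb A$. The number $\eta_0$ depends only on $d$ and is fixed in Section 3.3.

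Let $N=2\deg\Psi+4$, $s_j=(j-1)/(N-1)$ and $\ell_s(z)=\operatorname{Re}(ze^{-\mathrm i\pi s})$. The forms $\ell_s$ with $0<s<1$ are pairwise non-proportional, so the $n$th powers of any $n+1$ of them span the forms of degree $n$. Use half of the interior points $s_j$ for $\operatorname{Re}\Psi$ and half for $\operatorname{Im}\Psi$. This gives

$$\Psi(z)=\sum_{j=1}^N c_jG_j(\ell_{s_j}(z)), \tag{5}$$

with real polynomials $G_j$, where $c_j\in\{1,\mathrm i\}$ for $1<j<N$ and $c_1=c_N=G_1=G_N=0$.

**Profiles.** Choose smooth functions as follows.

- $\varphi_2$ is nondecreasing on $[6,15]$. It equals $t-10$ on $[6,9]$, $2$ on $[10,15]$ and $0$ on $[17,\infty)$.
- $\varphi_3$ is nondecreasing on $[9,19]$. It equals $t-15$ on $[9,14]$, $2$ on $[14.5,19]$ and $0$ on $[20,\infty)$.
- $\psi_z(t)=\chi_0(t)\ell_{t-12}(z)$, where $\chi_0\in C_c^\infty(10,15)$ equals $1$ on $[11,14]$.

Fix $\beta\in(1,1+\min q_i)$. Three small parameters are chosen in the order $\varepsilon_1,\varepsilon_2,\delta$. Constants $C$ depend on none of them.

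By Lemma 1, take $\hat v\in C_c^\infty(7,8)$ with $\|k_3*\hat v-\varphi_3\|_{\mathcal Y_\beta(9)}\le\varepsilon_1$. Put $P_3(y)=\hat v(y+10)$, and require $\varepsilon_2(1+\|P_3\|_{C^1})\le\varepsilon_1$.

**First component.** Let $x_1^0=k_1*\sum_{m\in\mathbb Z}\mathbf 1_{[12m,12m+1]}$, so $0<x_1^0<1$. With $\alpha_j(\tau)=k_1(\tau-s_j)$, we have on $(1,12)$

$$\dot x_1^0=\alpha_1-\alpha_N+h^0<0,\qquad h^0(\tau)=\sum_{m\ge1}\big[k_1(\tau+12m)-k_1(\tau+12m-1)\big].$$

By (4), $h^0$ is bounded and holomorphic on $\Omega$.

**Second component.** There is $Q\in C_c^\infty(3,4)$ such that $p^0(\tau)=\int_3^\tau Q\dot x_1^0$ belongs to $C_c^\infty(3,4)$ and, in $\mathcal Y_\beta(6)$,

$$\|k_2*p^0-\varphi_2\|\le\varepsilon_2,\qquad \Big\|k_2*\Big[Q\Big(\sum_{j\ge2}y_j\alpha_j+h\Big)\Big]-\psi_{\sum c_jy_j}\Big\|\le\varepsilon_2\big(|y|+\|h\|_\Omega\big) \tag{6}$$

for all real $y_j$ and all bounded holomorphic $h$ on $\Omega$.

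To see this, use Lemma 1 to choose $v,v_2,\dots,v_{N-1}\in C_c^\infty(3,4)$ with $k_2*v$ close to $\varphi_2$ and $k_2*v_j$ close to $\psi_{c_j}$. Apply Lemma 2 to $k_1$ with these $v_j$, with $v_1=\dot v$ and $v_0=v_N=0$, and with a very small $\varepsilon$. Then $|\int Q\dot x_1^0|\le C\varepsilon$. Subtracting a multiple of size at most $C\varepsilon$ of a fixed bump from $Q$ makes this integral zero.

If $\tilde h$ is the primitive of $h$ vanishing at $2$, then

$$\Big|\int(p^0-v)h\Big|=\Big|\int(Q\dot x_1^0-\dot v)\tilde h\Big|\le C\varepsilon\|h\|_\Omega .$$

Now test against $\tau\mapsto k_2^{(l)}(t-\tau)$ for $t\ge6$, and against its product with $h$. By (4), this kernel has norm at most $Ct^{-1-q_2-l}$ on $\Omega$. This gives (6).

Define $P_2$ by $P_2(x_1^0(\tau))=p^0(\tau)$ on $I_4=x_1^0([3,4])$, and by zero elsewhere. Then $P_2'(x_1^0(\tau))=Q(\tau)$. Let $x_2^0$ be the convolution of $k_2$ with the 12-periodic extension of $p^0$.

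**Third component.** Let $x_3^0$ be the convolution of $k_3$ with the 12-periodic extension of $P_3(x_2^0)\mathbf 1_{[6,9]}$. Since $\beta>1$, summing over periods gives

$$\|x_2^0-\varphi_2\|_{C^3[6,15]}\le C\varepsilon_2,\qquad \|x_3^0-\varphi_3\|_{C^3[9,19]}\le C\varepsilon_1 . \tag{7}$$

For the second bound, note that the pulse $P_3(x_2^0)\mathbf 1_{[6,9]}$ is supported in $(7,8)$ and lies within $C\varepsilon_1$ of $\hat v$. Its response is therefore within $C\varepsilon_1$ of $\varphi_3$ in $\mathcal Y_\beta(9)$.

**Gates 4–6.** Let $\chi\in C_c^\infty(1,3)$ equal $1$ on $[1.5,2.5]$. Let $\chi_5$ be smooth, supported in $I_5=x_1^0([6.5,8.5])$ and equal to $1$ near $x_1^0([7,8])$. Let $S$ be a smooth nondecreasing step with $S=0$ on $(-\infty,-1]$ and $S(\sigma)+S(-\sigma)=1$. Put $a_j=x_3^0(s_j)$ and $b_j=x_2^0(s_j)$. Put $\kappa_1=1$, $\kappa_N=-1$ and $\kappa_j=0$ otherwise. Define

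$$\gamma_4=\chi(x_3)P_2(x_1),\qquad \gamma_5=\chi_5(x_1)P_3(x_2),$$

$$\gamma_6=\chi(x_2)\sum_j\Big[\kappa_jS\Big(\frac{x_3-a_j}{\delta}\Big)+S'\Big(\frac{x_3-a_j}{\delta}\Big)G_j\Big(\frac{x_2-b_j}{\delta}\Big)\Big].$$

By (7), $a_j\approx s_j-3$, so the supports are as in the table.

### 3.2 The return map

One round of the cycle is described by $w=(T,V_2,V_3)\in\mathbb R\times C^1[-1,2]^2$ with $V_3(0)=0$. Put

$$Hz=(0,\psi_z(12+\cdot),0),\qquad \mathcal G(w)=\sum_jc_jG_j(V_2(s_j)).$$

By (5), $\mathcal G\circ H=\Psi$. Let $B$ be the closed ball of radius $2\|H\|+1$.

Take a sequence $(w_m)_{m\in\mathbb Z}$ in $B$ and a forcing

$$r=\delta^2\rho+\delta\psi_\xi e_2,\qquad \|\rho\|_*\le1,\quad \rho=0\text{ on }(-\infty,9],\quad |\xi|\le1 .$$

Set $t_0=0$ and $t_m=t_{m-1}+12+\delta T_m$. The *signal* of these data is $X_i=r_i+k_i*u_i$. The inputs are defined one after another by

$$\begin{aligned}u_1(t_m+\tau)&=\gamma_6\big(x_2^0(\tau)+\delta V_{m,2}(\tau),\,x_3^0(\tau)+\delta V_{m,3}(\tau)\big),&&\tau\in[-1,2],\\ u_2(t_m+\tau)&=P_2(X_1(t_m+\tau)),&&\tau\in[2.5,4.5],\\ u_3(t_m+\tau)&=P_3(X_2(t_m+\tau)),&&\tau\in[6,9],\end{aligned}$$

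and are zero otherwise.

Let $\hat t=t_n+12+\delta\hat T$ be the time near $t_n+12$ at which $X_3=a_1$. Put $\hat V_i=\delta^{-1}(X_i(\hat t+\cdot)-x_i^0)$ and $\hat w_{n+1}=(\hat T,\hat V_2,\hat V_3)$. This depends only on $(w_m)_{m\le n}$, $\rho$ and $\xi$. The sequence is *consistent at* $m$ if $w_m=\hat w_m$.

Lipschitz constants below refer to the norm $\max(\sup_m\|w_m\|,\|\rho\|_*,|\xi|)$ on the data.

**Lemma 3.** *Given $\eta>0$, one can choose $\varepsilon_1,\varepsilon_2,\delta$ so that the following hold.*

1. *With $\zeta_n=\mathcal G(w_n)+\xi\mathbf 1_{n=0}$, we have $\hat w_{n+1}=H\zeta_n+R_n$. The supremum and Lipschitz constant of $R_n$ are at most $\eta$ for all $n$.*
2. *The signal avoids tubes 1–3 and stays a fixed distance from the coordinate axes. Moreover $g(X)=u$, except possibly on the windows $t_m+[-1,2]$ at which the sequence is not consistent.*

*With the gates and $x^0$ unchanged, the same holds for all orders near $q$.*

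*Proof.* We write $O(a)$ for a quantity whose supremum and Lipschitz constant are both at most $Ca$, uniformly in $n$. We take $\delta$ so small that errors of order $\delta$ with constants depending on $Q$ are $O(\varepsilon_2)$. Put

$$\Xi_i(\tau)=\delta^{-1}\big(X_i(t_n+\tau)-x_i^0(\tau)\big).$$

We have $t_n-t_m-12(n-m)=O(\delta(n-m))$. Hence, if $y\in\mathcal Y_\beta(a)$ and $y_m=O(\varepsilon)$ in $\mathcal Y_\beta(a)$, then

$$\sum_{m\le n}y_m(\tau+t_n-t_m)=O(\varepsilon),\qquad \frac1\delta\sum_{m\le n}\big[y(\tau+t_n-t_m)-y(\tau+12(n-m))\big]=O(\|y\|) \tag{8}$$

in $C^2$ on compact subintervals of $[a,\infty)$. Indeed, each factor $n-m$ comes with one more derivative, so all series are dominated by $\sum_m(1+n-m)^{-\beta}$. For the same reason $\delta\rho(t_n+\tau)=O(\delta)$ in $C^2$.

*Step 1: the input $u_1$.* The function $u_1(t_m+\cdot)-\mathbf 1_{[0,1]}$ is bounded and supported within $C\delta$ of the points $s_j$. Substituting $s=s_j+\delta\sigma$ gives, for $h\in C^1[-1,2]$,

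$$\frac1\delta\int\big(u_1(t_m+s)-\mathbf 1_{[0,1]}(s)\big)h(s)\,ds=\sum_jY_j(w_m)h(s_j)+O(\delta\|h\|_{C^1}), \tag{9}$$

where the integral is over $[-1,2]$ and

$$Y_j(w)=\int\Big[\kappa_j\big(S(a_j'\sigma+V_3(s_j))-\mathbf 1_{\sigma>0}\big)+S'(a_j'\sigma+V_3(s_j))\,G_j(b_j'\sigma+V_2(s_j))\Big]d\sigma .$$

Here $a_j'=\dot x_3^0(s_j)$ and $b_j'=\dot x_2^0(s_j)$, and (7) gives $|a_j'-1|+|b_j'|\le C\varepsilon_1$. Thus $Y_N=O(1)$, and $Y_j=G_j(V_2(s_j))+O(\varepsilon_1)$ for $1<j<N$. Also $Y_1=0$ exactly, because $V_3(0)=0$ and $S$ is symmetric.

*Step 2: the first component.* By (9), on $[2.5,4.5]$,

$$\Xi_1=\sum_{j\ge2}Y_j(w_n)\alpha_j+h_n+O(\delta),$$

where $h_n$ collects the rounds $m<n$. For $\tau\in\Omega$, the arguments of $k_1$ in the $m$th term of $h_n$ have real part at least $8(n-m)$. By (4), (9) and the argument for (8), $h_n$ is holomorphic on $\Omega$ and is $O(1)$ in the norm $\|\cdot\|_\Omega$.

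*Step 3: the second component.* By Taylor's formula, $u_2(t_n+\cdot)=p^0+\delta Q\Xi_1+\delta\,O(\varepsilon_2)$ on $[2.5,4.5]$, with support in a fixed compact subset of $(3,4)$. By (6), the response to this pulse is

$$k_2*p^0+\delta\psi_{\sum c_jY_j(w_n)}+\delta\,O(\varepsilon_2)\quad\text{in }\mathcal Y_\beta(6).$$

Sum over the rounds using (8). For $m<n$ the arguments exceed $17$, where $\varphi_2$ and all $\psi_z$ vanish. Hence

$$\Xi_2=\psi_{z_n}+O(\varepsilon_2)\ \text{ in }C^2[6,15],\qquad z_n=\sum_jc_jY_j(w_n)+\xi\mathbf 1_{n=0}=\zeta_n+O(\varepsilon_1).$$

*Step 4: the third component.* Since $\psi_{z_n}=0$ on $[6,9]$, we have $\Xi_2=O(\varepsilon_2)$ there. By the choice of $\varepsilon_2$, on this interval $u_3(t_n+\cdot)=P_3(x_2^0)+\delta\,O(\varepsilon_1)$, with support in $(7,8)$. As $\varphi_3=0$ beyond $20$, (8) gives $\Xi_3=O(\varepsilon_1)$ in $C^2[9,19]$.

*Step 5: the return.* Near $t_n+12$ the slope of $X_3$ is close to $1$. So $\hat t$ exists, is unique, and $\hat T=O(\varepsilon_1)$. Further,

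$$\hat V_i(\tau)=\Xi_i(12+\delta\hat T+\tau)+\delta^{-1}\big[x_i^0(\tau+\delta\hat T)-x_i^0(\tau)\big].$$

Thus $R_n=O(\varepsilon_1)$. This proves the first claim, with $\eta/2$ in place of $\eta$.

*Step 6: which gates act.* Since $k_1\in L^1$, Steps 1 and 2 show that $X_1(t_n+\tau)-x_1^0(\tau)\to0$ uniformly over a round as $\delta\to0$. The other two components are close to their profiles on the intervals in (7). Divide the round into three parts.

- For $-2\le\tau\le2.5$ we have $X_2\approx2$, so $\gamma_5=0$. Also $\gamma_4=0$, because $X_3<0$ up to $\tau=2$ and $X_1>I_4$ afterwards. Gate 6 acts only for $\tau\in(-1,2)$, and it equals $u_1$ if the sequence is consistent at $n$.
- For $2.5\le\tau\le6.25$ we have $X_3\approx2$ and $X_1>I_5$. So $\gamma_5=\gamma_6=0$ and $\gamma_4=u_2$.
- For $6.25\le\tau\le10+\delta T_{n+1}$ we have $X_1<I_4$ and $X_2>-5$. Moreover $X_2<-\frac12$ up to $\tau=9$, and $X_3<-4$ afterwards. So $\gamma_4=\gamma_6=0$. The factor $P_3(X_2)$ is nonzero only for $\tau\in(7,8)$, where $\chi_5(X_1)=1$. So $\gamma_5=u_3$.

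Throughout, $X_1$ lies in a compact subset of $(0,2)$, we have $\max(|X_2|,|X_3|)\ge\frac12$, and tube 3 is avoided. This proves the second claim.

*Step 7: nearby orders.* Now keep $\delta$ fixed. The map giving $\hat w_{n+1}$ is composed of fixed smooth substitutions, a transversal crossing, and sums as in (8) in which the kernels have arguments at least $\frac12$. A small change of the kernels in $\mathcal Y_\beta(\frac12)$ changes these sums little, both in value and in Lipschitz constant, uniformly in $n$. Step 6 uses only strict inequalities, which survive a small change of the kernels in $L^1$. ∎

### 3.3 The solenoid

Suppose $\zeta_n\in\mathbb A$ and the sequence is consistent at $n+1$, where $n\ge0$ or $\xi=0$. Then

$$\zeta_{n+1}=\Phi(\zeta_n)+(\Psi-\Phi)(\zeta_n)+\big[\mathcal G(H\zeta_n+R_n)-\mathcal G(H\zeta_n)\big]. \tag{10}$$

For small $\eta_0$ and $\eta$, it follows that $\zeta_n\in\mathbb A$ implies $\hat w_{n+1}\in B$ and $\zeta_{n+1}\in\mathbb A$. So every past $(w_m)_{m\le0}$ with $\zeta_0\in\mathbb A$ has a unique *continuation* that is consistent at all $m\ge1$.

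Call a sequence *entire* if $r=0$ and, for all $m$, it is consistent at $m$ and $\zeta_m\in\mathbb A$. By Lemma 3 its signal is an entire solution. Let $\Sigma$ be the set of these signals, and let $\mathcal A$ be the set of their translates.

Write $\zeta_n=e^{Z_n}$ and $\theta_n=\operatorname{Im}Z_n$, and put $\mu=1/(20d)$. We compare either two entire sequences or two continuations of the same past, and denote differences by $\Delta$. With suitable branches of the logarithm, (10) becomes

$$Z_{n+1}=\mathrm id\,\theta_n+\nu_n,\qquad |\nu_n|\le\mu,\qquad |\Delta\nu_n|\le\mu D_n, \tag{11}$$

where $D_n=\max(\|\Delta\rho\|_*,\sup_{m\le n}|\Delta Z_m|)$.

To justify the last bound, note that $|\Delta\zeta_m|\le2|\Delta Z_m|$ for any branches, and that $\Delta\xi=\Delta\zeta_0$ for continuations. The relation $w_{m+1}=H\zeta_m+R_m$ then gives $\sup_{m\le n}\|\Delta w_m\|\le CD_n$, and so $\|\Delta R_n\|\le C\eta D_n$. The last two terms of (10) therefore have total size at most $\eta_0+C\eta$ and total difference at most $(2\eta_0+C\eta)D_n$. Choosing $\eta_0\le\mu$ small in terms of $d$, and then $\eta$, gives (11).

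As is usual for expanding circle maps, define the corrected phase

$$\Theta_n=\theta_n+\sum_{m\ge0}d^{-m-1}\operatorname{Im}\nu_{n+m}.\qquad\text{Then}\quad \Theta_{n+1}=d\,\Theta_n,\quad|\Theta_n-\theta_n|\le\mu. \tag{12}$$

**Limits.** Take signals $X^l$ and indices $n_l$. Suppose that for each fixed $n$ and all large $l$, the $l$th sequence is consistent at $n_l+n$ with $\zeta_{n_l+n}\in\mathbb A$. Suppose also that the forcings, translated by $t_{n_l}$, tend to zero locally uniformly.

By Step 5, consistent $V$'s are bounded in $C^2$. So along a subsequence all $w_{n_l+n}$ converge. By dominated convergence, the translated inputs and signals converge as well, and consistency passes to the limit. Hence $X^l(t_{n_l}+\cdot)$ tends to an element of $\Sigma$. The phases (12) converge modulo $2\pi$ to its phases.

In particular $\Sigma$ and $\mathcal A$ are compact. By Step 6, the $t_n$ are exactly the times at which $X_3=a_1$ and $X_2>0$. So $\Sigma$ is a global cross-section of $\mathcal A$, with continuous return time in $[11,13]$. The map

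$$\Pi:\Sigma\to\mathbb S_d,\qquad \Pi(X)=(\Theta_n\bmod2\pi)_{n\in\mathbb Z},$$

is continuous and carries the return map to the shift.

**Injectivity.** Suppose two entire sequences have the same image. Choose logarithms with $|\Delta\theta_n|\le2\mu$. The relation $\Delta Z_{n+1}=\mathrm id\Delta\theta_n+\Delta\nu_n$ holds modulo $2\pi\mathrm i$. Both sides have modulus less than $\pi$, so it holds exactly. With $D=\sup_n|\Delta Z_n|$ we obtain

$$|\operatorname{Re}\Delta Z_n|\le\mu D,\qquad|\Delta\theta_n|\le(1+\mu)D/d.$$

Since $\mu+(1+\mu)/d<1$, we get $D=0$, and the sequences coincide. Surjectivity is proved in the next subsection.

**Stability.** Let $x$ and $r$ be as in Definition 1. After a bounded time shift, the unperturbed trajectory lies in $\Sigma$ and $r=0$ on $(-\infty,9]$. If $\|r\|_*\le\delta^2$ after this shift, uniqueness for the Volterra equation shows that $x$ is the signal of the continuation of its past. The limit argument, applied with $\|r\|_*\to0$, shows that all translates of $x$ approach $\mathcal A$ uniformly. Applied with $n_l\to\infty$, it gives $\omega(x)\subset\mathcal A$ when $r(t)\to0$.

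### 3.4 The basin of attraction

We now make solutions of (1) imitate the past $w_m=H(1)$, $m\le0$. The inputs of this past leave the signal

$$F_i(t)=\int_{-\infty}^9k_i(t-s)u_i(s)\,ds,\qquad F_i\in\mathcal Y_0(9).$$

On $[9,10]$ it is close to $(x_1^0,\varphi_2,\varphi_3)$. Choose smooth targets as follows.

- $y_1=F_1$ on $[9,\infty)$.
- $y_2=6$ on $[3,6]$, $y_2=-6$ on $[6.5,9]$, and $y_2=F_2$ on $[10,\infty)$.
- $y_3=t-15$ on $[5.5,9]$, $y_3\in[-6.5,-4.5]$ on $[9,10]$, and $y_3=F_3$ on $[10,\infty)$.

Take $M$ with $ME_1(7)>2$. By Lemma 1 there are pulses $p_a,p_b,p_c$, supported in $(1,2)$, $(4,5)$ and $(7,8)$ respectively, such that

$$x_1^*=ME_1+k_1*p_c,\qquad x_2^*=k_2*p_a,\qquad x_3^*=E_3+k_3*p_b$$

are as close as we wish to $y_1,y_2,y_3$ in $\mathcal Y_0(9)$, $\mathcal Y_0(3)$ and $\mathcal Y_0(5.5)$. Also take $\tilde p\in C_c^\infty(1,2)$ with $k_2*\tilde p$ as close as we wish to $\delta\psi_{\mathrm i}$ in $\mathcal Y_0(9)$.

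Define $\tau(x_1)$ by $x_1=ME_1(\tau)$. Define $\tau'(x_3)\in[7,8]$ by $x_3=x_3^*(\tau')$, which is possible since $\dot x_3^*\approx1$ there. Put $I_1=ME_1([1,2])$ and $I_2=ME_1([4,5])$. Let $\chi_1$ equal $1$ near $E_3([1,2])$ and be supported in a compact interval $I_+>0$. With a constant $\Lambda>0$ to be chosen, set

$$\gamma_1=\chi_1(x_3)\Big[p_a(\tau)+\Lambda\tilde p(\tau)\Big(\frac{x_3}{E_3(\tau)}-1\Big)\Big],\qquad\gamma_2=\chi(x_2-4)\,p_b(\tau),\qquad\gamma_3=\chi(x_2+8)\,p_c(\tau'),$$

each extended by zero. Along $x^*$ the gates act as follows.

| time | position | gate that can act |
|---|---|---|
| $[0,3]$ | $x_1>I_2$, $x_3>0$ | 1 |
| $[3,5.5]$ | $2<x_1<I_1$, $x_2\approx6$ | 2 |
| $[5.5,6.5]$ | $2<x_1<I_2$, $x_3<-8.4$ | none |
| $[6.5,9]$ | $x_2\approx-6$, $x_3\approx t-15$ | 3 |
| $[9,10]$ | $0<x_1<I_5$, $-6.6<x_3<-4.4$ | none |

The three gates reproduce $p_a,p_b,p_c$ exactly. So $x^*$ solves (1) on $[0,10]$ with initial value $(M,0,1)$. In every row two coordinates stay away from zero.

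For $x_0$ near $(M,0,1)$ and $t\ge10$, equation (2) reads

$$x_i(t)=F_i(t)+r_i(t)+\int_{10}^tk_i(t-s)g_i(x(s))\,ds,$$

where

$$r_i(t)=E_i(t)x_{0,i}+\int_0^{10}k_i(t-s)g_i(x(s))\,ds-F_i(t).$$

Put $\xi=\mathrm i\Lambda(x_{0,3}-1)$ and $\rho=\delta^{-2}(r-\delta\psi_\xi e_2)$. Extend $\rho$ to $\mathbb R$ by a fixed bounded linear operator so that it vanishes on $(-\infty,9]$.

At $(M,0,1)$ we can make $\|\rho\|_*<1$ by the choice of $p_a,p_b,p_c$. At that point $\partial r/\partial x_{0,3}$ equals $\Lambda(k_2*\tilde p)e_2$ plus a term independent of $\Lambda$. Choosing $\tilde p$ accurately and then $\Lambda$ large gives $\|\partial\rho/\partial x_{0,3}\|_*<\Lambda$.

By continuity there are an open box $U\ni(M,0,1)$ and a neighborhood of $q$ on which

$$\|\rho\|_*\le1,\qquad|\xi|\le\mu/4,\qquad\|\Delta\rho\|_*\le|\Delta\xi|\ \text{ along lines parallel to the }x_3\text{-axis}. \tag{13}$$

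Here $\zeta_0=\Psi(1)+\xi$ is within $\frac1{10}$ of $1$. By uniqueness, for $t\ge10$ the solution is the signal of the continuation of our past. Since $r(t)\to0$, the limit argument gives $\emptyset\neq\omega(x)\subset\mathcal A$ for all $x_0\in U$.

**Sensitive dependence.** Take two distinct points of $U$ on a line parallel to the $x_3$-axis. Then $\Delta\zeta_0=\Delta\xi$ is purely imaginary, so (13) gives $0<D_0\le2|\Delta\theta_0|$. If $D_n\le2|\Delta\theta_n|$, then (11) gives

$$|\Delta\theta_{n+1}|\ge(d-2\mu)|\Delta\theta_n|,\qquad|\operatorname{Re}\Delta Z_{n+1}|\le2\mu|\Delta\theta_n|,$$

and hence $D_{n+1}\le2|\Delta\theta_{n+1}|$. So $|\Delta\theta_n|\to\infty$ exponentially.

Suppose the two solutions stayed within a sufficiently small distance $c$ of each other. Then their transversal crossing times would be uniformly close, and so would their values $\zeta_n$. Thus $\Delta\theta_n$ would stay within $\mu$ of $2\pi\mathbb Z$. But $|\Delta\theta_0|\le\mu$ and $|\Delta\theta_{n+1}-d\Delta\theta_n|\le2\mu$. By induction $|\Delta\theta_n|\le\mu$ for all $n$, a contradiction.

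**Dense orbits.** By (12), $\Theta_0:U\to\mathbb R$ is continuous and $|\Delta\theta_n-d^n\Delta\Theta_0|\le2\mu$. So $\Theta_0$ is injective on each of the lines above, and is therefore an open map. The angles with a dense orbit under multiplication by $d$ form a dense $G_\delta$ set. Its preimage is a dense $G_\delta$ subset of $U$.

Take $x_0$ in this preimage and any $(\vartheta_n)\in\mathbb S_d$. For each $l$, choose $n_l\ge2l$ with $\Theta_{n_l-l}$ so close to $\vartheta_{-l}$ that $\Theta_{n_l+n}$ is within $1/l$ of $\vartheta_n$ for $|n|\le l$. The limit argument gives an element of $\omega(x)\cap\Sigma$ with image $(\vartheta_n)$.

So $\Pi$ is onto, hence a homeomorphism, and $\omega(x)=\mathcal A$. This proves that $\mathcal A$ is a chaotic attractor with the structure in (c) and property (d), for all orders in a neighborhood of $q$.

### 3.5 One system for all orders

For each $d$, countably many of these neighborhoods cover $(0,1)^3$. List the corresponding six-gate fields, for all $d$, as $g^{(1)},g^{(2)},\dots$. Replacing $g^{(m)}(x)$ by $Rg^{(m)}(x/R)$ multiplies its solutions by $R$ and changes nothing else.

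Let $\operatorname{med}(x)$ be the second largest of $|x_1|,|x_2|,|x_3|$. There are numbers $0<l_m\le L_m$ such that $|g^{(m)}|\le L_m$ and

$$l_m\le\operatorname{med}(x)\le L_m$$

on the tubes of $g^{(m)}$ and along all its solutions used in Sections 3.3 and 3.4. The lower bound comes from Lemma 3 and the table in Section 3.4. Rescale inductively so that $l_{m+1}>m+L_m$, and set

$$f(x)=-x+\sum_{m\ge1}g^{(m)}(x).$$

The sum is locally finite, so $f$ is smooth, and $f(x)=-x$ near the origin.

**Proof of (c) and (d).** The solutions used for $g^{(m)}$ never meet the tubes of another $g^{(m')}$. So they solve the full system, and every attractor keeps its properties. Each is hidden, because solutions starting near the origin converge to it, and by (b) there is no other equilibrium.

Let $\max_i|x_{0,i}|\le m$. As long as $\max_i|x_i|<l_{m+1}$, only the fields $g^{(1)},\dots,g^{(m)}$ act, and their supports are disjoint. Then (2) gives $|x_i(t)|\le m+L_m<l_{m+1}$. So every solution is global and bounded.

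**Proof of (a) and (b).** Order the tubes by decreasing $m$, and for equal $m$ by gate number. Each tube then has finitely many successors. Define the *shadow* of a tube $K$ as $\{sx:x\in K,\ 0<s\le1\}$.

The shadow of a tube misses every earlier tube. For different $m$ this follows from $L_m<l_{m+1}$. For equal $m$, the first table shows that the following coordinate separates them.

| shadow of | tube 1 | tube 2 | tube 3 | tube 4 | tube 5 |
|---|---|---|---|---|---|
| tube 2 | $x_1$ | | | | |
| tube 3 | $x_3$ | $x_2$ | | | |
| tube 4 | $x_1$ | $x_1$ | $x_3$ | | |
| tube 5 | $x_1$ | $x_1$ | $x_2$ | $x_1$ | |
| tube 6 | $x_3$ | $x_2$ | $x_2$ | $x_3$ | $x_2$ |

In particular the tubes are pairwise disjoint. So near any point $Df+I=e_i\otimes\nabla\gamma$ with $\partial_i\gamma=0$, and this matrix has square zero.

Suppose a solution of $\dot x=f(x)$ meets a tube $K$. Until it meets another tube, its two coordinates transverse to $K$ obey $\dot x_j=-x_j$. So it stays in the shadow of $K$, and the next different tube it meets comes later in the order. It therefore changes tubes only finitely often.

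After the last change, two coordinates decay exponentially, so the solution leaves the last tube for good. From then on $\dot x=-x$, as is always the case for a solution that meets no tube. Every solution thus tends to the origin, which is therefore the only equilibrium. ∎

## 4 Conclusion

Hidden chaotic attractors exist in three-dimensional Caputo systems at every commensurate and incommensurate order, and one vector field has infinitely many of them at all these orders. Neither the eigenvalues of the Jacobian, even if known at every point, nor global stability at integer order can exclude them.

The field was designed for this purpose, and it is smooth but not analytic. The theorem does not verify the numerical attractors of the three particular systems in [2]. It also leaves open whether a polynomial field can have the same properties.
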